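# Recognizing Jordan projective lines among Moufang sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that every proper Moufang set with abelian root groups is the projective completion of a quadratic Jordan division algebra. We prove this in every characteristic for non-discrete locally compact Moufang sets, and whenever the little projective group acts non-elementarily on a tree or a Gromov-hyperbolic space. In characteristic different from 2 we also prove it for algebraic and for stable Moufang sets, and deduce that the infinite ones of finite Morley rank are projective lines over algebraically closed fields. Finally, we disprove the conjecture that every proper Moufang set has nilpotent root groups.

## 1. Introduction

Bertram and Neeb [BN] realize the projective completion of a Jordan pair as a geometry with one basic property: the points transversal to a given point form an affine space, whose translations are automorphisms of the whole geometry. They derive many Jordan identities from this model, and ask how far such geometric derivations can go. The converse question is whether this property alone forces a Jordan structure. The known equivalence between geometries and Jordan pairs [Be] assumes further identities, and assumes them in all scalar extensions.

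When any two distinct points are transversal, the converse question is a well-known classification problem. A *Moufang set* $\mathbb M$ is a set $X$, $|X|\ge 3$, with *root groups* $U_x\le \mathrm{Sym}(X)$ for $x\in X$, such that:

- $U_x$ fixes $x$ and acts regularly on $X\setminus\{x\}$;
- $gU_xg^{-1}=U_{gx}$ for all $g$ in the *little projective group* $G=\langle U_x:x\in X\rangle$.

Moufang sets are essentially the split BN-pairs of rank one. The stabilizer $H$ of two points in $G$ is the *Hua subgroup*, and $\mathbb M$ is *proper* if $H\ne1$.

The projective completion $J\cup\{\infty\}$ of a quadratic Jordan division algebra $J$ is a Moufang set $\mathbb M(J)$ with abelian root groups [DW]. We call such Moufang sets *Jordan*. There are two standard conjectures.

**Jordan conjecture** (see [DS2, §7.6], [CG], [G2]). Every proper Moufang set with abelian root groups is Jordan.

**Nilpotency conjecture** (see [DST] and [G3, §2]). Every proper Moufang set has nilpotent root groups.

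### Results

An abelian root group $U$ of a proper Moufang set is a vector space over a prime field. It carries an inversion $x\mapsto x^{-1}$ and powers $x^m$, recalled in §2.

**Theorem A.** *A proper Moufang set with abelian root group $U$ is Jordan in each of the following cases.*

(a) *$U$ has a non-discrete locally compact Hausdorff group topology for which inversion is continuous on $U\setminus\{0\}$.*

(b) *$G$ acts isometrically on a geodesic Gromov-hyperbolic space, with unbounded orbits and without a fixed point at infinity. The space need not be proper; it may be any tree or $\mathbb R$-tree.*

(c) *$\operatorname{char}U\neq2$, and $U$ is algebraic over some field $C$ of endomorphisms commuting with $H$. That is, the powers $x^m$ $(m\ge0)$ of each element span a finite-dimensional $C$-space.*

(d) *$\operatorname{char}U\ne2$, and the first-order theory of $(U,+,{}^{-1})$ is stable.*

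The algebraicity condition in (c) holds, for example, if $\dim_CU<\infty$ or if $H$ is periodic. Cases (a) and (b) follow from a more general topological result, Theorem 5.

**Corollary B.** *An infinite proper Moufang set of finite Morley rank, with abelian root groups of characteristic different from 2, is the projective line over an algebraically closed field $K$. In particular $G\cong\mathrm{PSL}_2(K)$.*

**Theorem C.** *There is a proper Moufang set whose root groups are free of infinite rank, whose little projective group is free, and whose Hua subgroup is infinite cyclic. Thus the nilpotency conjecture is false.*

I do not settle the Jordan conjecture without additional hypotheses.

### Previous results

Segev [S] proved that proper Moufang sets with abelian root groups are special. De Medts and Segev [DS1], and Grüninger [G2] in characteristics 2 and 3, reduced the Jordan conjecture to a single identity. The conjecture was known when $H$ is abelian [DW, G1]. To my knowledge, the best earlier results in the directions above are these.

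- **Topology and trees.** Two-transitive Lie groups are classified; see [K]. Caprace and De Medts [CD] in characteristic 0, and Caprace and Grüninger [CG] in characteristic $p$, treated Moufang sets at infinity of *locally finite* trees with closed root groups. Their proofs use $p$-adic Lie theory and Grüninger's classification of a class of twin trees, respectively.
- **Finite dimension.** Grüninger [G3] treated the case $\dim_CU<\infty$ when $C$ contains infinitely many elements of the centroid, with further hypotheses in characteristic 2.
- **Model theory.** For finite Morley rank, characteristic 0 is due to De Medts and Tent [DT], and characteristic 2 was treated by Wiscons [W1]. Odd characteristic required extra hypotheses on $H$; see [W2].

Caprace and De Medts [CD] also raise, for arbitrary Moufang sets, the question of excluding virtually cyclic Hua subgroups. Theorem C shows that these do occur.

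### Method

The task is to show that a certain map $z\mapsto Q_{t,z}e$, the would-be Jordan product with $t$, is additive. We show that this possibly nonlinear map always commutes with a particular element of $H$ (Proposition 2). In the topological case this element rescales the map to its derivative. In the algebraic and stable cases it produces enough periods to force additivity.

## 2. Preliminaries

In §§2–6, $\mathbb M$ is a proper Moufang set with abelian root groups. Maps act on the left.

Fix distinct points $0,\infty$. Identify $X\setminus\{\infty\}$ with $U=U_\infty$, written additively, and put $U^*=U\setminus\{0\}$. For $a\in U^*$, let $\mu_a$ be the unique element of $U_0\,a\,U_0$ that interchanges $0$ and $\infty$. Fix a *base point* $e\in U^*$ and put
$$x^{-1}=-\mu_e(x),\qquad Q_a=\mu_a\mu_e,\qquad Q_0=0,\qquad Q_{a,b}=Q_{a+b}-Q_a-Q_b .$$

By [S], $\mathbb M$ is special, meaning that $(-x)^{-1}=-x^{-1}$. The following facts are then standard; see [DW], [DS1] and [DS2, §§4, 6.1, 7].

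The group $U$ is a vector space over a prime field $\mathbb F$. The maps $Q_a$ $(a\ne0)$ are automorphisms of $U$ and generate $H=G_{0,\infty}$. Moreover
$$\mu_a(a)=-a,\quad Q_e=1,\quad Q_{\lambda a}=\lambda^2Q_a\ \ (\lambda\in\mathbb F),\quad (a^{-1})^{-1}=a,\quad Q_aa^{-1}=a .$$
For $a,b\in U^*$ we have
$$Q_{Q_ab}=Q_aQ_bQ_a,\qquad Q_{a^{-1}}=Q_a^{-1},\qquad (Q_ab)^{-1}=Q_a^{-1}b^{-1},\tag{1}$$
$$Q_a(a+b)^{-1}=a-(a^{-1}+b^{-1})^{-1}\qquad(a+b\ne0),\tag{2}$$
$$Q_{a+b}=Q_aQ_{a^{-1}+b^{-1}}Q_b.\tag{3}$$
We do not assume that $Q_{a,b}$ is additive in $a$ or $b$.

Subtracting from (2) its version with $a,b$ interchanged gives $(Q_a-Q_b)(a+b)^{-1}=a-b$. This yields the known identity
$$Q_{x+c}\,c^{-1}=Q_x\,c^{-1}+2x+c,\quad\text{equivalently}\quad Q_{x,c}\,c^{-1}=2x\qquad(x\in U,\ c\in U^*).\tag{4}$$
The cases $x=0$ and $x=-c$ are immediate. From (1) and (3) we also get
$$Q_{Q_ax,\,Q_ay}=Q_aQ_{x,y}Q_a,\qquad Q_{a,b}=Q_aQ_{a^{-1},b^{-1}}Q_b .\tag{5}$$
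Applying (3) in both orders gives
$$Q_{a+e}=Q_aQ_{e+a^{-1}}=Q_{e+a^{-1}}Q_a,\tag{6}$$
so these three operators commute.

For $x\in U^*$ and $m\in\mathbb Z$, define powers by $x^0=e$, $x^1=x$ and $x^{m+2}=Q_xx^m$. Then $Q_{x^m}=Q_x^m$ and $(x^{-1})^m=x^{-m}$.

Define the following maps $U\to U$, which are not known to be additive:
$$L_{f,w}(z)=Q_{f,z}\,w,\qquad N_{f,w}=L_{f,w}-L_{w^{-1},\,Q_wf}\qquad(f\in U,\ w\in U^*).$$

**Change of base point.** Replacing $e$ by $c$ replaces $Q_x$ by $Q_xQ_c^{-1}$, and replaces inversion by $x\mapsto Q_cx^{-1}$. Take $c=w^{-1}$. Then the new maps $L_{f,c}$ and $N_{f,c}$ are the old maps $L_{f,w}$ and $N_{f,w}$. So a statement proved for $w=e$, for every choice of $e$, transfers to all $w$.

**Lemma 1.**

(i) *$N_{f,w}(z)=-Q_zN_{w,f}(z^{-1})$ for all $f,w,z\in U^*$.*

(ii) *If all the maps $N_{f,w}$ vanish, then $\mathbb M$ is Jordan.*

*Proof.* (i) By (5),
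$$Q_zQ_{z^{-1},w}f=Q_{z,w^{-1}}Q_wf\qquad\text{and}\qquad Q_zQ_{z^{-1},f^{-1}}Q_fw=Q_{z,f}w .$$
Subtract the second equation from the first.

(ii) This is the reduction of [DS1, G2]. The hypothesis reads $Q_{f,z}w=Q_{w^{-1},z}Q_wf$. The right side is additive in $f$, so $a\mapsto Q_a$ is quadratic over $\mathbb F$. By (5) and the hypothesis, for $a\neq 0$,
$$Q_{a,Q_ac}\,b=Q_aQ_{a^{-1},c}Q_ab=Q_aQ_{b,c}\,a .$$
Together with $Q_e=1$ and (1), this gives the three axioms of a quadratic Jordan algebra. The main theorem of [G2] states that these axioms persist in all scalar extensions when every $Q_a$ with $a\neq0$ is invertible. So $J=(U,Q,e)$ is a quadratic Jordan division algebra. Its inversion is $a\mapsto Q_a^{-1}a=a^{-1}$, hence $\mathbb M\cong\mathbb M(J)$. ∎

## 3. A symmetry of the would-be product

For $t\in U\setminus\{0,-e\}$ put
$$K_t=\{d\in U:\ L_{t,e}(z+d)=L_{t,e}(z)+L_{t,e}(d)\text{ for all }z\in U\}.$$
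Since $L_{t,e}(0)=0$, this is a subgroup of $U$.

**Proposition 2.** *Let $t\in U\setminus\{0,-e\}$ and $y=e+t^{-1}$.*

(i) *$L_{t,e}(Q_yz)=Q_yL_{t,e}(z)$ for all $z\in U$.*

(ii) *Suppose $\operatorname{char}U\ne2$, and let $C$ be a field of endomorphisms of $U$ commuting with $H$. Then $K_t\supseteq Ct^{-m}$ for all $m\ge0$.*

*Proof.* (i) For distinct $a,b\in U^*$, put $d=b-a$ and $\Lambda_{a,b}(z)=Q_{a,z}\,d^{-1}$. By (4),
$$Q_{b,z}\,d^{-1}=Q_{a,z}\,d^{-1}+2z\qquad\text{and}\qquad Q_{b,z}\,b^{-1}=2z .$$
Hence $\Lambda_{a,b}(z)=Q_{b,z}(d^{-1}-b^{-1})$.

Let $c=Q_ba^{-1}$. Identity (2) for the pair $(b,-d)$ gives $c-b=(d^{-1}-b^{-1})^{-1}$. Therefore
$$\Lambda_{a,b}=\Lambda_{b,c}.\tag{7}$$
Put $g=Q_bQ_a^{-1}$. Then $c=ga$, and $Q_cb^{-1}=gb$ by (1). Applying (7) twice gives $\Lambda_{a,b}=\Lambda_{ga,gb}$.

Now take $(a,b)=(t,t+e)$. Then $\Lambda_{a,b}=L_{t,e}$, and $g=Q_y$ by (6). Using (1) and (5),
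$$L_{t,e}(gz)=\Lambda_{ga,gb}(gz)=Q_{gt,gz}(ge)^{-1}=gQ_{t,z}\,g\,g^{-1}e=gL_{t,e}(z).$$

(ii) Let $\lambda\in C^*$ and $d\in U^*$. We first show that $(\lambda d)^{-1}=\lambda^{-1}d^{-1}$. Define $d'$ by $d^{-1}=\lambda d'^{-1}$. Then (4) gives
$$2d'=Q_{d,d'}\,d^{-1}=\lambda Q_{d,d'}\,d'^{-1}=2\lambda d,$$
so $d'=\lambda d$, as required.

For $d=b-a$ we thus have $\Lambda_{a,b}(z)=\lambda Q_{a,z}(\lambda d)^{-1}$. Now (4) gives
$$\Lambda_{a,b}(z+\lambda d)=\Lambda_{a,b}(z)+2\lambda a .$$
Consequently $C(b-a)\subseteq K_t$ whenever $\Lambda_{a,b}=L_{t,e}$.

For $(a,b)=(t,t+e)$, the difference $b-a$ is $e$. For the next pair in (7), the difference is $(e-(e+t)^{-1})^{-1}$, which equals $y$ by (2). So $K_t$ contains $Ce$ and $Cy$. By (i) it is invariant under $Q_y$, and hence contains $Cy^m$ for all $m\geq 0$.

Put $s=t^{-1}$. By (4), $Q_{e,s}e=2s$ and $Q_{e,s}s^{-1}=2e$. Since $Q_{e,s}$ commutes with $Q_s$, it follows that $Q_{e,s}s^i=2s^{i+1}$ for all $i$. Thus
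$$Q_ys^i=s^i+2s^{i+1}+s^{i+2}.$$
By induction, $y^m=\sum_i\binom mi s^i$ for $m\ge0$. These relations are unitriangular, so $Cs^m\subseteq K_t$ for all $m\ge0$. ∎

## 4. The topological theorem

Call a topology on $U$ *admissible* if it is a non-discrete Hausdorff group topology for which inversion is continuous on $U^*$.

**Lemma 3.** *For an admissible topology, $(a,w)\mapsto Q_aw$ is continuous on $U\times U$. In particular, admissibility does not depend on $e$.*

*Proof.* On the open set where $a\ne0$ and $w\notin\{0,a^{-1}\}$, identity (2) gives
$$Q_aw=a-\bigl(a^{-1}+(w^{-1}-a)^{-1}\bigr)^{-1},$$
which is continuous. Write $Q_aw=Q_a(w+w_1)-Q_aw_1$, with $w_1$ chosen outside a suitable finite set. This gives continuity wherever $a\ne0$.

By (4), $Q_aw=Q_{a+w^{-1}}w-2a-w^{-1}$, which gives continuity at $(0,w)$ for $w\neq0$. Additivity in $w$ then gives continuity at $(0,0)$. ∎

An automorphism $\theta$ of $U$ is a *contraction* if $\theta^nv\to0$ for every $v\in U$. An admissible topology is *contracting* if, for each $c\in U^*$, the map $Q_xQ_c^{-1}$ is a contraction for all $x\ne0$ in some neighbourhood of $0$. This condition is also independent of $e$.

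**Lemma 4.** *Suppose $U$ has an admissible topology. Let $t\in U\setminus\{0,-e\}$ and $y=e+t^{-1}$. If $Q_y^{-1}$ is a contraction, then $L_{t,e}=Q_{t,e}$.*

*Proof.* For $z\ne0,e$, put $z'=(z^{-1}-e)^{-1}$. By (2), $(e-z)^{-1}=e+z'$. Identity (4) with $c=e-z$ and $x=t+z$ gives
$$Q_{t+e}(e+z')=Q_{t+z}(e+z')+2t+z+e .$$
Since $Q_{t+e}e=Q_te+2t+e$, this rearranges to
$$L_{t,e}(z)=Q_{t+e}z'-Q_{t+z}z'-z-Q_ze.\tag{8}$$

Fix $v\in U^*$. Put $h=Q_y^{-n}=Q_{y^{-n}}$ and $z=hv$, with $n$ so large that $z\neq e$. Let $v'=(v^{-1}-he)^{-1}$. By (1),
$$z'=hv',\qquad Q_z=hQ_vh .$$
By (6), $h$ commutes with $Q_t$ and $Q_{t+e}$. Since $z^{-1}+t^{-1}=h^{-1}(v^{-1}+ht^{-1})$, identities (3) and (1) give
$$Q_{t+z}=Q_zQ_{z^{-1}+t^{-1}}Q_t=h\,Q_vQ_{v^{-1}+ht^{-1}}Q_t\,h^{-1}.$$
Proposition 2(i) says that $L_{t,e}(v)=h^{-1}L_{t,e}(hv)$. So (8) becomes
$$L_{t,e}(v)=Q_{t+e}v'-Q_vQ_{v^{-1}+ht^{-1}}Q_tv'-v-Q_v(he).$$

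The left side does not depend on $n$. As $n\to\infty$, we have $he\to0$, $ht^{-1}\to0$ and $v'\to v$. By Lemma 3 the right side tends to $Q_{t+e}v-Q_tv-v=Q_{t,e}v$. ∎

**Theorem 5.** *If $U$ has a contracting admissible topology, then $\mathbb M$ is Jordan.*

*Proof.* **Step 1: small elements act additively.** We claim that each $w\in U^*$ has an associated neighbourhood $O_w$ of $0$ such that
$$L_{\varepsilon,w}=Q_{\varepsilon,w^{-1}}Q_w\qquad(\varepsilon\in O_w),\tag{9}$$
and such that this additive map commutes with some contraction whenever $\varepsilon\ne0$.

By a change of base point we may assume $w=e$. For $y=e+\varepsilon^{-1}$, identity (2) gives $y^{-1}=e-(e+\varepsilon)^{-1}$, which tends to $0$ with $\varepsilon$. So $Q_y^{-1}$ is a contraction for small $\varepsilon\neq0$. The claim follows from Lemma 4 and Proposition 2(i).

**Step 2: each $N_{f,w}$ is locally constant.** We may assume $f\ne0$. The expression
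$$L_{f,w}(z+\varepsilon)-L_{f,w}(z)-L_{f,w}(\varepsilon)$$
is symmetric in $f,z,\varepsilon$. It therefore vanishes for $\varepsilon\in O_w$, because $L_{\varepsilon,w}$ is then additive. The same argument applies to $L_{w^{-1},Q_wf}$ for $\varepsilon\in O_{Q_wf}$. Moreover, (9) gives
$$N_{f,w}(\varepsilon)=L_{\varepsilon,w}(f)-Q_{\varepsilon,w^{-1}}Q_wf=0\qquad(\varepsilon\in O_w).$$
Hence $N_{f,w}(z+\varepsilon)=N_{f,w}(z)$ for all $z\in U$ and $\varepsilon\in O_w\cap O_{Q_wf}$.

**Step 3: each $N_{f,w}$ vanishes.** Suppose $N_{f,w}(z_0)\ne0$. Then $f,z_0\neq0$, and $p=N_{w,f}(z_0^{-1})$ is nonzero by Lemma 1(i). By that lemma and Step 2, applied to both $N_{f,w}$ and $N_{w,f}$, the map $z\mapsto Q_zp$ is constant near $z_0$.

Choose a neighbourhood $O\subseteq O_p$ of $0$ such that this map is constant on $z_0+O+O$. Choose $\varepsilon\in O\setminus\{0\}$. For all $\delta\in O$,
$$0=Q_{z_0+\delta+\varepsilon}\,p-Q_{z_0+\delta}\,p=L_{\varepsilon,p}(z_0+\delta)+Q_\varepsilon p.\tag{10}$$
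Thus the additive map $L_{\varepsilon,p}$ vanishes on $O$. It commutes with a contraction, so it vanishes everywhere. Then (10) gives $Q_\varepsilon p=0$, contradicting the invertibility of $Q_\varepsilon$.

Lemma 1(ii) completes the proof. ∎

## 5. Locally compact root groups and hyperbolic actions

### Proof of Theorem A(a)

We show that a locally compact admissible topology is contracting. By a change of base point, it suffices to show that $Q_x$ is a contraction for small $x\ne0$.

Let $O$ be a compact neighbourhood of $0$ containing $e$. Let $O'\subseteq O$ be a neighbourhood of $0$ of strictly smaller Haar measure. By Lemma 3 and compactness, $Q_xO\subseteq O'$ for all sufficiently small $x$. Fix such an $x\neq0$. The topological automorphism $Q_x$ multiplies Haar measure by a constant less than $1$. So the compact sets $Q_x^nO$ decrease to a null set $Z$.

The sequence $x^{2n}=Q_x^ne$ lies in $O$. Let $b$ be a cluster point. For $v\in O$, the element $Q_bv$ is a cluster point of $Q_{x^{2n}}v=Q_x^{2n}v$. Hence $Q_bO\subseteq Z$. This forces $b=0$, since otherwise $Q_bO$ would have positive measure.

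Therefore $x^{2n}\to0$. By Lemma 3, $Q_x^{2n}v\to0$ for every $v\in U$. Applying this to both $v$ and $Q_xv$ shows that $Q_x$ is a contraction. Theorem 5 applies. ∎

### Proof of Theorem A(b)

Let $T$ be the hyperbolic space, and fix $o\in T$. On $\partial T$ put $d(\xi,\eta)=\exp(-(\xi|\eta)_o)$, where $(\cdot|\cdot)_o$ is the Gromov product. The symbols $\lesssim$ and $\asymp$ allow multiplicative constants independent of the variable points and group elements. We use the following standard facts; see [BS] and [CCMT, §3].

1. A group of isometries with unbounded orbits has nonempty limit set. If it contains no loxodromic element, its limit set is a single point.
2. For boundary points,
$$d(\xi,\zeta)\lesssim\max\{d(\xi,\eta),d(\eta,\zeta)\},$$
$$d(\xi,\eta)d(\zeta,\omega)\lesssim\max\{d(\xi,\zeta)d(\eta,\omega),\ d(\xi,\omega)d(\eta,\zeta)\}.$$
3. For each isometry $g$ there is a positive function $\gamma_g$ on $\partial T$ with
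$$d(g\xi,g\eta)\asymp\gamma_g(\xi)\gamma_g(\eta)\,d(\xi,\eta).$$

**Embedding $X$ in $\partial T$.** Put $B=G_\infty=U_\infty H$, so that $G=B\cup B\mu_eB$.

Suppose $U_\infty$ has bounded orbits. Then $H$ has unbounded orbits, so $h_no\to\eta\in\partial T$ for some $h_n\in H$. Since $H$ normalizes $U_\infty$, each $u\in U_\infty$ moves the points $h_no$ a bounded distance, and so fixes $\eta$. The same holds for $U_0$. Then $G=\langle U_\infty,U_0\rangle$ fixes $\eta$, contrary to hypothesis.

So $U_\infty$ has unbounded orbits. Each of its elements either has finite order, or is conjugate in $B$ to its fourth power by $Q_{2e}$. Thus it has no loxodromic element. Its unique limit point is fixed by $B$, but not by $G$. Since $G$ is doubly transitive, $B$ is maximal. We may therefore identify $X$ with the $G$-orbit of this limit point.

**A coarse absolute value.** For $x,y\in U$ put
$$\rho(x,y)=\frac{d(x,y)}{d(x,\infty)\,d(y,\infty)},\qquad |x|=\rho(x,0).$$
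For $g\in B$, fact 3 gives $\rho(gx,gy)\asymp\lambda_g\,\rho(x,y)$ with $\lambda_g=\gamma_g(\infty)^{-2}$. Hence $g\mapsto\log\lambda_g$ is a quasimorphism on $B$. It lies at bounded distance from its homogenization, which is a homogeneous class function and so vanishes on $U_\infty$. It follows that $\rho(x,y)\asymp|x-y|$. Fact 2 now gives
$$|x-y|\lesssim\max\{|x|,|y|\}.\tag{11}$$

Since $\mu_a$ interchanges $0$ and $\infty$, fact 3 gives $|\mu_ax|\asymp\kappa_a/|x|$ for some $\kappa_a>0$. Setting $x=a$ shows that $\kappa_a\asymp|a|^2$. Therefore
$$|x^{-1}|\asymp|x|^{-1},\qquad |Q_aw|\asymp|a|^2\,|w|.\tag{12}$$

The function $|\cdot|$ is unbounded. Suppose it were bounded. By (12) it would then be bounded away from $0$ on $U^*$. We would also have $d(x,0)\lesssim d(x,\infty)$, and hence $d(x,\infty)\gtrsim1$ by fact 2. So $d(x,y)\gtrsim1$ for all distinct $x,y\in X$. Since $X$ is $G$-invariant, the three Gromov products of $0,e,\infty$ would be uniformly bounded at every point of $Go$. This confines $Go$ to a bounded neighbourhood of the centre of that ideal triangle, a contradiction.

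**The topology.** By (11) and (12), the sets $\{x:|x|<r\}$ form a neighbourhood basis at $0$ for a non-discrete Hausdorff group topology. For fixed $x\ne0$, identity (2) gives
$$x^{-1}-(x+\varepsilon)^{-1}=Q_x^{-1}(x^{-1}+\varepsilon^{-1})^{-1}.$$
By (11) and (12) the right side tends to $0$ with $\varepsilon$, so the topology is admissible. Finally,
$$|Q_xQ_c^{-1}v|\lesssim|x|^2\,|c|^{-2}\,|v|,$$
so it is contracting. Theorem 5 applies. ∎

## 6. Algebraic and stable Moufang sets

Throughout this section, $\operatorname{char}U\ne2$.

**Proposition 6.** *If $t\in K_t$ for all $t\in U\setminus\{0,-e\}$, then $\mathbb M$ is Jordan.*

*Proof.* Since $L_{t,e}(t)=2Q_te$, the condition $t\in K_t$ is the parallelogram law
$$Q_{z+t}w+Q_{z-t}w=2Q_zw+2Q_tw\qquad(z\in U)\tag{13}$$
for $w=e$. With $w=e$, this law also holds for $t=0$, and for $t=-e$ by (4).

The elements $w$ satisfying (13) for all $z,t$ form a subgroup. It is invariant under each $Q_a$ with $a\ne0$, because $Q_xQ_aw=Q_a^{-1}Q_{Q_ax}w$. It therefore contains $Q_{a,e}e=2a$ for every $a$, so it is all of $U$. By the Jordan–von Neumann argument, $Q_{a,b}$ is biadditive.

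It remains to show that $N=N_{t,e}=L_{t,e}-L_{e,t}$ vanishes for $t\ne0$. We use only biadditivity, so the argument applies to every base point.

The additive map $L_{t,e}=-L_{-t,e}$ commutes with both $Q_{e+t^{-1}}$ and $Q_{e-t^{-1}}$. This follows from Proposition 2(i), and is trivial if the operator is zero. Their sum is $2+2Q_t^{-1}$, so $L_{t,e}$ commutes with $Q_t$. By (5),
$$L_{t,e}(Q_tz)=Q_tL_{t^{-1},Q_te}(z).$$
Hence $L_{t^{-1},Q_te}=L_{t,e}$, that is, $N_{e,t}=-N$. Lemma 1(i) now gives
$$N(z^{-1})=Q_z^{-1}N(z).$$

The map $N$ is additive, and $N(e)=2t-2t=0$. For $z\neq0,-e$, identity (2) gives
$$(e+z)^{-1}+(e+z^{-1})^{-1}=e.$$
Apply $N$ and use (6). This gives $2Q_{e+z}^{-1}N(z)=0$. So $N=0$, and Lemma 1(ii) applies. ∎

### Proof of Theorem A(c)

Let $t\neq0,-e$ and $s=t^{-1}$. The space $W=\sum_{m\ge0}Cs^m$ is finite-dimensional, and $Q_s$ maps it injectively into itself. So $Q_sW=W$, and $t=Q_s^{-1}s\in W$. By Proposition 2(ii), $W\subseteq K_t$. Proposition 6 applies. ∎

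### Proof of Theorem A(d)

Suppose $t\notin K_t$ for some $t\ne0,-e$. By (2), the map $(a,w)\mapsto Q_aw$ is definable. Hence the subgroups
$$K^{(j)}=Q_{t^{-j}}K_t\qquad(j\ge0)$$
belong to a uniformly definable family.

The element $t^{1-2m}$ lies in $K^{(j)}$ exactly when $t^{1-2m+2j}\in K_t$. This holds for $j<m$, by Proposition 2(ii) with $C=\mathbb F$, and it fails for $j=m$. So the intersections $K^{(0)}\cap\dots\cap K^{(m)}$ form an infinite strictly descending chain. The Baldwin–Saxl chain condition excludes this in a stable structure [P, Ch. 1]. Proposition 6 applies. ∎

### Proof of Corollary B

By Theorem A(d), $\mathbb M=\mathbb M(J)$, where $J$ is an infinite Jordan division algebra of finite Morley rank. We must show that $J$ is an algebraically closed field. We use two classical results.

- **Macintyre** (see [P]): an infinite field of finite Morley rank is algebraically closed.
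- **Zelmanov** [Z]: a Jordan division algebra of characteristic different from 2 is the algebra of a symmetric bilinear form, an Albert algebra, or an algebra $D^+$ or $\mathcal H(D,*)$ for an associative division ring $D$.

In the first two cases, $J$ is algebraic over its centre, which is a definable field. The centre is infinite, since such division algebras over finite fields are finite. So it is algebraically closed and equals $J$.

We may thus assume that $J\subseteq D$. Commutation in $D$ is definable in $J$, because $(xy-yx)^2$ is a Jordan polynomial. If $x,y\in J$ commute, then $xy\in J$. Write $S'$ for the centralizer in $J$ of a subset $S$.

*Nonzero elements of $J$ never anticommute.* Suppose $uv=-vu$ with $u,v\ne0$, and put $S=\{u,v\}$. Then $E=S'\cap S''$ is a definable field containing $u^2$ and $v^2$. It is finite or algebraically closed, so $\alpha^2u^2+\beta^2v^2=1$ for some $\alpha,\beta\in E$. Then $(\alpha u+\beta v)^2=1$, so $\alpha u+\beta v=\pm1$. This element commutes with $u$ and $v$, which forces $\alpha=\beta=0$, a contradiction.

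There are two consequences.

1. If $x^2=y^2$, then $x=\pm y$, since $x+y$ and $x-y$ anticommute.
2. If $x$ commutes with $y^2\ne0$, then it commutes with $y$. Indeed, $x'=yxy^{-1}=(yxy)y^{-2}$ is a product of commuting elements of $J$, so it lies in $J$. Since $x-x'$ anticommutes with $y$, we get $x=x'$.

The additive group of $J$ is connected. Its connected component is invariant under all Jordan multiplications and contains a nonzero element. It therefore contains $1$, and so equals $J$.

By consequence 1, the set of squares has the same Morley rank as $J$. Let $c$ be a nonzero element of the definable field $K=J'$. By connectedness, $cx^2=y^2$ for some nonzero $x,y$. By consequence 2, $x$ and $y$ commute. Hence $r=yx^{-1}$ lies in $J$ and $r^2=c$. Consequence 2 also gives $r\in K$.

So $K$ is quadratically closed of characteristic different from 2. It is therefore infinite, and hence algebraically closed. Finite Morley rank forces $\dim_KJ<\infty$. Thus each $K[x]$ is a finite field extension of $K$, and $J=K$. ∎

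## 7. Proof of Theorem C

We extend partial actions freely, in the spirit of the constructions of sharply 2-transitive groups by Rips, Segev and Tent [RST] and by Tent and Ziegler [TZ].

Let $F$ be the free group on $m,f_1,f_2,\dots$. We first construct an action of $F$ that is transitive on two-element subsets, with stabilizer $\langle m\rangle$.

At each stage we have a finite set, on which each generator acts as a partial injection. Only finitely many generators have nonempty domain. The *pair graph* has the two-element subsets as vertices. It has an edge labelled $s$ from $P$ to $sP$ whenever the generator $s$ is defined on both points of $P$.

Start with the set $P_0=\{0,\infty\}$. Let $m$ interchange its two points, and leave all other generators undefined. We maintain the following condition:

> Removing the loop labelled $m$ at $P_0$ leaves a forest.

Two operations preserve this condition.

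1. **Extending a generator.** Let $s$ be a generator or its inverse, undefined at $x$. Add a new point $x'$ and set $sx=x'$. The new edges join $\{x,v\}$ to $\{x',sv\}$, for $v$ in the previous domain of $s$. The vertices $\{x',sv\}$ are new and distinct, so only leaves and isolated vertices are added.

2. **Joining a pair.** Let $P$ lie outside the component of $P_0$. Choose a generator with empty domain, and define it to be a bijection $P_0\to P$. This adds exactly one edge, joining two different components.

Perform these operations countably many times, so that every point and generator, and every pair, is eventually treated. In the limit, $F$ acts on a countable set $X$. The pair graph is now the Schreier graph of $F$ on two-element subsets. It is a tree together with the single loop at $P_0$.

Hence $F$ is transitive on two-element subsets, and the stabilizer of $P_0$ is $\langle m\rangle$. Since $m$ interchanges $0$ and $\infty$, the action on $X$ is doubly transitive, with two-point stabilizer $\langle m^2\rangle$. It is faithful, because $F$ has no nontrivial cyclic normal subgroup.

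Let $B$ be the stabilizer of $\infty$ in $F$. Each element of $B$ determines a closed path in the Schreier graph on $X$. Count, with signs, how often this path traverses the $m$-edge from $\infty$ to $0$. This defines a homomorphism $\varphi:B\to\mathbb Z$ with $\varphi(m^2)=1$. Therefore
$$B=\ker\varphi\rtimes\langle m^2\rangle,$$
and $\ker\varphi$ acts regularly on $X\setminus\{\infty\}$. The groups
$$U_{g\infty}=g(\ker\varphi)g^{-1}\qquad(g\in F)$$
are well defined and make $X$ a Moufang set.

Its little projective group $G$ is a subgroup of $F$, so it is free. An element of $G$ that interchanges $0$ and $\infty$ has a nontrivial square, which fixes both points. Thus $H=G\cap\langle m^2\rangle$ is infinite cyclic, and the Moufang set is proper.

Finally, $U_\infty$ is a nontrivial normal subgroup of infinite index in the free group $B$. It is therefore free of infinite rank. ∎
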